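\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\ev}{{\bf e}}

\begin{document}

\title{The light scalar of walking wrapped-D5 backgrounds: an analytical derivation of its mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies of type-IIB walking backgrounds with linear-dilaton asymptotics have found a scalar
glueball with mass squared $q^2$ close to $2/P_0$, where $P_0$ measures the length of the walking region.
We treat the full six-scalar fluctuation problem analytically, with controlled errors.
We prove that there are no tachyons, that exactly one state becomes light at large $P_0$, and that its mass obeys
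$1/q^2=P_0/2+(15-\pi^2)/72+O(1/P_0)$.
The derivation uses a channel that decouples exactly from the bulk equations.
The light state is the blow-up mode of a conformally Eguchi-Hanson region at the end of the walking regime.
Its mass is generated by the infrared boundary conditions: with Dirichlet conditions
$q^2$ is asymptotically four times larger.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a walking gauge theory~\cite{WTC} contains a scalar much lighter than its other bound states
is an old question in the study of dynamical electroweak symmetry breaking.
In theories with a supergravity dual it becomes a question about a system of ordinary differential equations.
The equations for the gauge-invariant fluctuations are known~\cite{BHM}, and so are the boundary conditions
that follow from the variational principle~\cite{EP}.

An early top-down example comes from D5-branes wrapped on a two-sphere.
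This system has walking solutions~\cite{NPP}, among which is a one-parameter family that approaches
the background of~\cite{MN} in the ultraviolet (UV). We call this family class 1, and its parameter $P_0$.
Elander, N\'u\~nez and Piai found numerically that one scalar becomes light as $P_0$ grows~\cite{ENP}.
Elander and Piai repeated the calculation with the boundary conditions of~\cite{EP}, and observed that
its mass is well described by $q^2=2/P_0$~\cite{EP2}.
Light scalars were later found, also numerically, in deformations of the Klebanov-Strassler
background~\cite{Elander} and along its baryonic branch~\cite{EP17}.
More recent work has concentrated on light states near phase transitions, and is reviewed in~\cite{EP26}.
The analytical study in~\cite{ASW} concerns an approximation to a different family (class 2), in which the
ten-dimensional dilaton tends to a constant, and it does not find a light state.
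To our knowledge, the law $q^2=2/P_0$ has not been derived, its corrections are unknown,
and the bulk fluctuation responsible for it has not been identified.

In this paper we address these three points. Let $q_0^2\le q_1^2\le\cdots$ be the eigenvalues of the problem
posed in~\cite{EP2}, with an infrared (IR) cutoff $\rho_1$ and a UV cutoff $\rho_2$.
We prove that they are real and positive for any choice of cutoffs.
We then prove that there is a constant $C$ such that, for all large $P_0$,
\begin{equation}
\left|\frac{1}{q_0^2}-\frac{P_0}{2}-\frac{15-\pi^2}{72}\right|\le\frac{C}{P_0}\,,
\qquad q_1^2\ge\frac1C\,,
\label{main}
\end{equation}
whenever $\rho_1$ is small enough and $\rho_2$ large enough, depending on $P_0$.
These bounds therefore survive the removal of the cutoffs.
We also obtain the wave function of the light state, and the analogue of Eq.~\eqref{main} for Dirichlet conditions.
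No numerical input is used.

Section~\ref{sec:gen} puts the fluctuation problem in variational form and exhibits the decoupled channel.
Section~\ref{sec:walk} derives Eq.~\eqref{main} and discusses the nature of the state.
Two sets of estimates needed there are proved in the Appendices.

\section{Generalities}
\label{sec:gen}

We work with the six-scalar truncation of the ansatz of~\cite{PT}, in the conventions of~\cite{EP2}, with $N_c=1$.
The five-dimensional Lagrangian is $R/4-\frac12G_{ab}\partial\Phi^a\partial\Phi^b-V$, where
\begin{align}
G={}&\tfrac12d\tilde g^2+dx^2+6\,dp^2+\tfrac14d\phi^2+\tfrac12e^{-2\tilde g}da^2+\tfrac1{32}e^{\phi-2x}db^2,\nonumber\\
V={}&-\tfrac12e^{2p-2x}\big(e^{\tilde g}+(1+a^2)e^{-\tilde g}\big)
+\tfrac18e^{-4p-4x}\big(e^{2\tilde g}+(a^2-1)^2e^{-2\tilde g}+2a^2\big)+\tfrac14a^2e^{8p-2\tilde g}\nonumber\\
&+\tfrac1{128}e^{\phi-2x+8p}\big(e^{2\tilde g}+e^{-2\tilde g}(a^2-2ab+1)^2+2(a-b)^2\big).
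\end{align}
It is convenient to use the variables of~\cite{HNP} as coordinates on the whole field space.
Writing $c=\cosh\tau$ and $s=\sinh\tau$, we define
\begin{gather}
\sigma=-p+\frac x2+\frac\phi4\,,\qquad y=e^\eta=4e^{-6p-x-\phi/2},\qquad D=4e^{x-\phi/2},\nonumber\\
Pc+Q=D(e^{\tilde g}+a^2e^{-\tilde g})\,,\qquad Pc-Q=De^{-\tilde g},\qquad Ps=Dae^{-\tilde g}.
\end{gather}
We also set $u=P-Q$ and $v=P+Q$, so that $D^2=uv$, and introduce
\begin{equation}
B=c-bs\,,\qquad \omega=(Q+1)s-bc\,,\qquad h=\frac{Py}{D^2}\,,\qquad f=c+\frac{y-B}{2u}+\frac{y+B}{2v}\,.
\end{equation}
The sigma-model metric is diagonal in $\sigma$ and the five fields $X^i=(u,v,\eta,\tau,b)$:
\begin{equation}
G=\frac32d\sigma^2+\frac{du^2}{4u^2}+\frac{dv^2}{4v^2}+\frac{d\eta^2}{8}+\frac{P^2d\tau^2+db^2}{2D^2}\,.
\end{equation}
Dots and $|\cdot|$ refer to this metric, and $\ev_\sigma,\ev_u,\dots$ are the coordinate vectors.

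With $W=-e^{-\sigma}f/\sqrt y$ and $\beta=s-bc$, direct substitution gives
\begin{align}
ye^{2\sigma}V&=-\frac{4Pcy}{D^2}+\frac{(P^2+Q^2)y^2+2P^2B^2}{D^4}+\frac{P^2s^2+b^2-1}{D^2}\,,\nonumber\\
ye^{2\sigma}\Big(\tfrac12W^aW_a-\tfrac43W^2\Big)&=-\frac{4Pcy}{D^2}+\frac{(P^2+Q^2)(y^2+B^2)}{D^4}
+\frac{Q^2s^2}{D^2}+\frac{(D^2s-Q\beta)^2}{P^2D^2}\,.\nonumber
\end{align}
Since $B^2+b^2-1=\beta^2$, the two expressions differ by $(Qs+\beta)^2/P^2$. Hence
\begin{equation}
V=\frac12W^aW_a-\frac43W^2+\frac{e^{-2\sigma}\omega^2}{yP^2}\,.
\label{VW}
\end{equation}
The function $W$, its flow equations and the constraint $\omega=0$ were found in~\cite{HNP}.
The last term of Eq.~\eqref{VW} has no effect on the backgrounds, but it does enter the equations for the fluctuations.

The backgrounds have $ds^2=dr^2+e^{2A}dx_{1,3}^2$, and satisfy $\partial_r\Phi^a=W^a$, $\partial_rA=-2W/3$ and $\omega=0$.
We choose $A=\sigma$, which reproduces the units of~\cite{EP2}.
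From now on a prime is a derivative with respect to $\rho$, where $dr=e^\sigma\sqrt y\,d\rho$.
The flow equations are $A'=2f/3$ and $X'=F(X)$, with
\begin{gather}
F^u=2(y-B)\,,\qquad F^v=2(y+B)\,,\qquad F^\tau=-2s+\frac{2Q\omega}{P^2}\,,\qquad F^b=-2Qs\,,\nonumber\\
F^\eta=4f-8h=4c-2\,\frac{y+B}{u}-2\,\frac{y-B}{v}\,.
\label{flow}
\end{gather}
The solutions of interest have
\begin{equation}
S\equiv\sinh2\rho=\frac1s\,,\qquad Q=2\rho c-1\,,\qquad b=2\rho s\,,\qquad Q'=2B\,,\qquad P'=2y\,,\qquad e^{3A}\propto SD\,.
\end{equation}
The remaining equation $\eta'=F^\eta$ is the master equation for $P$~\cite{HNP}.
By class 1 we mean solutions with $P'>0$, $P>Q$, $P(0)=P_0>0$ and $P-2\rho\to0$ at infinity.
Class 2 has $P\sim e^{4\rho/3}$ instead.

We will often use the weight $\mu\propto e^{3A}/\sqrt y$, and the relations
\begin{equation}
\frac{\mu'}{\mu}=4h=2y\Big(\frac1u+\frac1v\Big)\,,\qquad \Big(\frac f{\sqrt y}\Big)'=-\frac{|F|^2}{\sqrt y}\,.
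\label{mu}
\end{equation}
In both classes $f>0$ at large $\rho$, so the second relation implies $f>0$ everywhere.

\subsection{Fluctuations}

The gauge-invariant scalar fluctuations $\fa^a$ of mass squared $q^2\ne0$ obey~\cite{BHM,EP,EP2}
\begin{gather}
\big[\cD_r^2+4A_r\cD_r+e^{-2A}q^2\big]\fa^a=\Big[V^a{}_{|c}-R^a{}_{bcd}\Phi_r^b\Phi_r^d
+\frac{4(\Phi_r^aV_c+V^a\Phi_{rc})}{3A_r}+\frac{16V\Phi_r^a\Phi_{rc}}{9A_r^2}\Big]\fa^c,
\label{bulk}\\
\fa^a=-\frac{2e^{2A}\Phi_r^a}{3q^2A_r}\Big[\Phi_{rb}\cD_r-\frac{4V\Phi_{rb}}{3A_r}-V_b\Big]\fa^b
\qquad\text{at }\rho=\rho_1,\rho_2\,.
\label{bc}
\end{gather}
Here the subscript $r$ denotes $\partial_r$. The derivative $\cD_r$, the bar and the curvature $R^a{}_{bcd}$
are those of the metric $G$.

For a potential that derives from $W$, Eq.~\eqref{bulk} can be written as
$(\cD_r+N+4A_r)(\cD_r-N)\fa+e^{-2A}q^2\fa=0$, with $N_{ab}=W_{a|b}-W_aW_b/W$~\cite{BHM}.
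The last term of Eq.~\eqref{VW} vanishes on the background together with its gradient, so it only adds its Hessian
to the right-hand side of Eq.~\eqref{bulk}.
The bracket in Eq.~\eqref{bc}, acting on $\fa$, equals $\Phi_r\cdot(\cD_r-N)\fa$.

The vector $E[\fa]=(dr/d\rho)(\cD_r-N)\fa$ has components
\begin{equation}
E^\sigma=(\fa^\sigma)'\,,\qquad E^i=(\fa^i)'-f\,\partial_j(F^i/f)\,\fa^j\,.
\label{E}
\end{equation}
It vanishes for $\fa=z\equiv\Phi'/A'=\ev_\sigma+3F/(2f)$, and so does $\delta\omega\equiv\fa^i\partial_i\omega$.
The boundary conditions say that at each end $\fa=\zeta z$ and $z\cdot E=-9yq^2\zeta/(4f)$, for some number $\zeta$.

We now integrate by parts. Equations~\eqref{bulk} and~\eqref{bc} are equivalent to
$\cE(\fa,\fb)=q^2\cN(\fa,\fb)$ for all $\fb$, where $\fa$ and $\fb$ are parallel to $z$ at both ends, and
the two bilinear forms are those associated with
\begin{equation}
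\cE[\fa]=\int d\rho\,\mu\Big(|E|^2+\frac{2\,\delta\omega^2}{P^2}\Big),\qquad
\cN[\fa]=\|\fa\|^2-\Big[\frac{9\mu y}{4f}\zeta^2\Big]_{\rho_1}^{\rho_2},\qquad
\|\fa\|^2=\int d\rho\,\mu y\,|\fa|^2.
\end{equation}
We write $\langle\cdot,\cdot\rangle$ for the scalar product belonging to $\|\cdot\|$.

The form $\cN$ is indefinite, but its negative direction can be removed.
Equation~\eqref{mu} gives $(\mu y/f)'=2\mu y+\mu y|F|^2/f^2$, from which
\begin{equation}
\cN[z]=-3\Omega\,,\qquad \Omega=\int_{\rho_1}^{\rho_2}d\rho\,\mu y\,.
\end{equation}
Choosing $\fb=z$ shows that every eigenfunction is $\cN$-orthogonal to $z$.
We subtract from it the multiple of $z$ that makes it vanish at $\rho_2$.
The result belongs to the space $\cH$ of $H^1$ functions with $\fa(\rho_2)=0$ and $\fa(\rho_1)=\zeta_1z(\rho_1)$,
and solves $\cE(\fa,\fb)=q^2\hat\cN(\fa,\fb)$ for all $\fb\in\cH$, where
\begin{equation}
\hat\cN[\fa]=\|\fa\|^2+\frac{9\mu y}{4f}\Big|_{\rho_1}\zeta_1^2+\frac{\cN(\fa,z)^2}{3\Omega}\,.
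\label{Nhat}
\end{equation}
These steps can be reversed, so the two problems have the same eigenvalues.

Both $\cE$ and $\hat\cN$ are positive definite on $\cH$, because $E=0$ and $\fa(\rho_2)=0$ force $\fa=0$.
Thus {\it the spectrum is real and positive, for any cutoffs and in both classes}, and it is given by the min-max principle.
Positivity arguments based on a superpotential are standard for multi-scalar domain walls~\cite{BHM,AG}.
The points that needed checking here are the signs of the $\omega^2$ term and of the boundary terms.

\subsection{A decoupled channel}

Suppose that we write
\begin{equation}
\fa^i=\delta X^i-\frac{\kappa}{2f}F^i\,,\qquad\text{with}\qquad \kappa'=2\,\delta f\,,
\label{gauge}
\end{equation}
where $\delta$ is the variation induced by $\delta X$.
Equation~\eqref{E} then becomes the linearized flow, $E^i=(\delta X^i)'-\delta F^i$, and $\delta\omega$ is the same
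for $\fa$ and for $\delta X$.
For an arbitrary function $n(\rho)$, define
\begin{equation}
\Psi[n]=n\,(\ev_u+\ev_v)+\frac{n'}{2y}\,\ev_\eta-\frac{Pn}{2fD^2}\,F\,.
\end{equation}
This has the form~\eqref{gauge}, with $\kappa=Pn/D^2$.
From Eq.~\eqref{flow} we find that $\delta\omega=0$, and that the only non-zero component of $E$ is
\begin{equation}
E^\eta=\cM n\equiv\frac1\mu\Big(\frac{\mu n'}{2y}\Big)'-kn\,,\qquad
k=\frac{\partial F^\eta}{\partial P}=2\,\frac{y+B}{u^2}+2\,\frac{y-B}{v^2}\,.
\end{equation}
The operator $\cM$ is the linearized master equation. Note that $k>0$, since $v>u$ and $B>0$.

For a general $\fb$, we use $F^\eta/f=4-8h/f$ and $\fb^i\partial_if=f\fb^\eta/2-F\cdot\fb$ to obtain
\begin{equation}
E^\eta[\fb]=(\fb^\eta)'+4h\,\fb^\eta-4y\Big(\frac{\fb^u}{u^2}+\frac{\fb^v}{v^2}\Big)+\frac{8h}{f}\,F\cdot\fb\,.
\label{Eeta}
\end{equation}
Comparing with the definition of $\Psi[n]$ gives the identity on which the rest of the paper is based:
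\begin{equation}
16\,\mu y\,\Psi[n]\cdot\fb=(\mu n\,\fb^\eta)'-\mu n\,E^\eta[\fb]\,.
\label{key}
\end{equation}

In particular, if $2\cM n+q^2n=0$, then $\cE(\Psi[n],\fb)=q^2\langle\Psi[n],\fb\rangle$ for every compactly supported $\fb$.
A single second-order equation therefore produces exact solutions of all six bulk equations.
As a check, in the UV of class 1 it reduces to $n''+2n'+(q^2-8)n=0$, which gives the exponents
$-1\pm\sqrt{9-q^2}$ of~\cite{ENP,EP2}.
A reduction in the same spirit, which continues the ansatz for a zero mode to non-zero mass, is known for the
Klebanov-Strassler background~\cite{BDKS}.
The boundary conditions mix our channel with the others, so we cannot simply discard the latter.

\section{Walking backgrounds with linear-dilaton asymptotics}
\label{sec:walk}

For each $P_0>0$ there is exactly one background of class 1. This is proved in Appendix~\ref{app:bg}, as are
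Eqs.~\eqref{size}--\eqref{numbers} below.
We normalize $\mu(0)=1$, define $\rho_*$ by $\mu(\rho_*)=\sqrt2$, and set $t=\rho-\rho_*$ and $t_-=\max(-t,0)$.

In what follows $P_0$ is large. The constants $C$, and those implied by $O(\cdot)$, do not depend on $P_0$, $\rho$ or the cutoffs.
We write $\asymp$ for equality up to such constants, and call a term exponentially small if it is $O(e^{-P_0/C})$.
Terms denoted $o(1)$ vanish as $\rho_1\to0$ and $\rho_2\to\infty$ at fixed $P_0$.
We choose the cutoffs so that they are negligible.

The background satisfies $0<y<1$, $P>2\rho$, and
\begin{gather}
\rho_*=\tfrac12P_0+O(1)\,,\qquad u\asymp1+t_-\,,\qquad \mu^2\asymp1+\frac{P}{P_0}e^{4t}\,,\qquad |F|\le Cf\,,\nonumber\\
y\asymp uS^2e^{-4\rho_*}\quad(t\le0)\,,\qquad y\asymp1\quad(t\ge0)\,.
\label{size}
\end{gather}
At fixed $t$, the functions $(\mu,u,y)$ converge to
\begin{equation}
\bar\mu=\sqrt{1+e^{4t}}\,,\qquad \bar u=\bar\mu\,{\rm arcoth}\,\bar\mu\,,\qquad \bar y=\bar u\,(1-\bar\mu^{-2})\,.
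\label{core}
\end{equation}

The equation $\cM n=0$ has a positive, decreasing solution $n_*$ with $n_*(0)=1$. It obeys
\begin{equation}
|n_*'|\le Cy\,n_*\,,\qquad n_*\asymp1\quad(t\le0)\,,\qquad
\frac{n_*(\varrho)}{n_*(\rho)}\le\Big(\frac{\mu(\rho)}{\mu(\varrho)}\Big)^{3/2}\le Ce^{-3(\varrho-\rho)}
\quad(\varrho\ge\rho\ge\rho_*)\,.
\label{nstar}
\end{equation}
Hence $\psi=\Psi[n_*]$ is an exact, normalizable solution of the bulk equations at $q^2=0$.
It describes a change of $P_0$ within class 1. It does not satisfy the IR boundary condition,
because $\psi^\sigma=0$ while $\psi^\eta\neq0$.

The mass turns out to depend on three numbers:
\begin{align}
\Delta&\equiv-\psi^\eta(0)=2+\frac1{P_0}+O(P_0^{-2})\,,\nonumber\\
I_1&\equiv\int_0^\infty d\rho\,\mu n_*^2=\frac{P_0}{2}+\frac13-\frac{\pi^2}{18}+O(P_0^{-1})\,,\nonumber\\
I_2&\equiv\int_0^\infty\frac{d\rho}{\mu}=\frac{P_0}{2}+\frac12+O(P_0^{-1})\,.
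\label{numbers}
\end{align}

We extend elements of $\cH$ by zero beyond $\rho_2$, and take all integrals over $[\rho_1,\infty)$.
Equation~\eqref{key} gives $16\|\psi\|^2=\Delta+o(1)$. We decompose
\begin{equation}
\fa=\lambda(\fa)\,\frac{\psi}{\|\psi\|}+\fa^\perp\,,\qquad \langle\psi,\fa^\perp\rangle=0\,.
\end{equation}
In Appendix~\ref{app:gap} we prove that
\begin{equation}
\|\fa^\perp\|^2\le C\,\cE[\fa]\qquad\text{for all }\fa\in\cH\,.
\label{gap}
\end{equation}
So only the component along $\psi$ can be light. We first compute $\Gamma=\max_{\cH}\lambda^2/\cE$,
and then show that it gives $1/q_0^2$ to the required accuracy.

\subsection{The component along the zero mode}

For $\fa\in\cH$ we have $\fa^\eta(\rho_1)=\zeta_1z^\eta(\rho_1)$ and $\zeta_1=\fa^\sigma(\rho_1)=-\int d\rho\,E^\sigma$.
Also $z^\eta=6-12h/f$, which tends to $6$ as $\rho\to0$. Integrating Eq.~\eqref{key} with $n=n_*$ gives
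\begin{equation}
16\langle\psi,\fa\rangle=\int d\rho\,\mu\,J\cdot E[\fa]\,,\qquad
J=\frac{4\nu}{\mu}\,\ev_\sigma-8n_*\,\ev_\eta\,,\qquad \nu=\frac{\mu n_*z^\eta}{6}\Big|_{\rho_1}=1+o(1)\,.
\label{J}
\end{equation}
By the Cauchy-Schwarz inequality, $256\langle\psi,\fa\rangle^2\le K\,\cE[\fa]$, where
\begin{equation}
K=\int d\rho\,\mu|J|^2=8(I_1+3I_2)+o(1)\,.
\end{equation}
To see that this bound is almost saturated, we construct $\ft\in\cH$ such that
\begin{equation}
\delta\omega=0\,,\qquad \int d\rho\,\mu\,\big|E[\ft]-J\big|^2\le\frac C{P_0}\,,\qquad \|\ft^\perp\|\le C\,.
\label{trial}
\end{equation}

We start by solving $E=J$ exactly, with $\ft^\sigma\ev_\sigma+\Psi[n]$. Let $T(\rho)=\int_\rho^\infty\mu n_*^2$, and take
\begin{equation}
\ft^\sigma=-4\nu\int_\rho^\infty\frac{d\varrho}{\mu}\,,\qquad n=(\alpha+\gamma)\,n_*\,,\qquad
\gamma'=\frac{16\,y\,T}{\mu n_*^2}\,,\qquad\gamma(\rho_1)=0\,.
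\end{equation}
Then $\cM n=-8n_*$, as required. We set $\zeta_1=\ft^\sigma(\rho_1)$, and fix the constant $\alpha$ by demanding that
$\varphi\equiv\Psi[n]^\eta-\zeta_1z^\eta$ vanish at $\rho_1$. By Eq.~\eqref{numbers}, $\zeta_1$ and $\alpha$ are $O(P_0)$.

Equation~\eqref{nstar} gives $T\le C(1+t_-)\mu n_*^2$, and so $0\le\gamma'\le Cy(1+t_-)$.
Using Eqs.~\eqref{key} and~\eqref{size},
\begin{equation}
16\,\|\Psi[\gamma n_*]\|^2=8\int d\rho\,\mu n_*^2\gamma=8\int d\rho\,\gamma'\,T\le C\,,\qquad
\|\ft^\sigma\ev_\sigma\|^2\le C\int d\rho\,\frac{yu^2}{\mu}\le C\,.
\label{smallrest}
\end{equation}

The components along $u,v,\tau,b$ still violate the IR condition. The mismatch is
\begin{equation}
\fc=\Psi[n]-\zeta_1(z-\ev_\sigma)-\varphi\,\ev_\eta\,,
\end{equation}
which has $\fc^\sigma=\fc^\eta=0$ and $\delta\omega=0$.
Choose a function $\chi$ equal to $1$ for $\rho\le\rho_*/4$ and to $0$ for $\rho\ge\rho_*/2$, with $|\chi'|\le C/P_0$.
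Then
\begin{equation}
\ft=\ft^\sigma\ev_\sigma+\Psi[n]-\chi\,\fc
\end{equation}
equals $\zeta_1z$ at $\rho_1$, and $E[\ft]-J=-\chi'\fc-\chi E[\fc]$.

On the support of $\chi$, the quantities $|\fc|$ and $|\varphi|$ are $O(P_0)$, and $y$ is exponentially small.
Equation~\eqref{Eeta} gives $E^\eta[\fc]=O(y|\fc|)$.
The other components are $E^i[\fc]=-E^i[\varphi\ev_\eta]=\varphi f\partial_\eta(F^i/f)$, of norm $O(y|\varphi|)$.
Thus $\chi E[\fc]$ and $\|\chi\fc\|$ are exponentially small.

On the support of $\chi'$ we have $u\asymp v\asymp P_0$, and $|F-F^\eta\ev_\eta|=O(1/P_0)$.
It follows that $|\fc|\le C$ there, and hence $\int d\rho\,\mu|\chi'\fc|^2\le C/P_0$.
Finally, $\mu|\ft|^2$ decays exponentially in the UV, so cutting $\ft$ off on $[\rho_2-1,\rho_2]$ changes everything by $o(1)$.
Together with Eq.~\eqref{smallrest}, this proves Eq.~\eqref{trial}.

The map $\fa\mapsto(E,\sqrt2\,\delta\omega/P)$ is an isometry from $\cH$, with norm $\sqrt\cE$, into $L^2(\mu\,d\rho)$.
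Let $\ft_0\in\cH$ correspond to the orthogonal projection of $(J,0)$ on its range.
Then $\cE(\ft_0,\fa)=16\langle\psi,\fa\rangle$, and $\ft_0$ maximizes $\lambda^2/\cE$.
By Eq.~\eqref{trial} and Pythagoras' theorem, $K-\cE[\ft_0]$ and $\cE[\ft-\ft_0]$ both lie between $0$ and $C/P_0$. Therefore
\begin{equation}
\Gamma=\frac{\cE[\ft_0]}{256\|\psi\|^2}=\frac{I_1+3I_2}{2\Delta}+O(P_0^{-1})\,.
\label{Gamma}
\end{equation}

\subsection{The spectrum}

Write $\hat\cN=\lambda^2+\cR$. The form $\cR$ is the sum of $\|\fa^\perp\|^2$ and the last two terms of Eq.~\eqref{Nhat}.
The boundary term is $o(1)\cE$, because $\zeta_1^2\le I_2\cE$ and $y/f\to0$ in the IR.
For the last term we use that $|z|\le C$, that $\mu y|\psi|$ is integrable, and that $\Omega\to\infty$ with $\rho_2$. We find
\begin{equation}
\|\fa^\perp\|^2\le\cR[\fa]\le C\|\fa^\perp\|^2+o(1)\,\cE[\fa]\le C\,\cE[\fa]\,,
\label{R}
\end{equation}
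where the last step is Eq.~\eqref{gap}.
On the hyperplane $\lambda=0$ we thus have $\hat\cN\le C\cE$, and the min-max principle gives $q_1^2\ge1/C$.

For the lowest state, let $\hat\ft=\ft_0/\sqrt{\cE[\ft_0]}$.
Equations~\eqref{trial} and~\eqref{R} give $\cR[\ft_0]\le2\cR[\ft]+2\cR[\ft-\ft_0]\le C$.
Since $\cE[\ft_0]\asymp P_0$, this means $\cR[\hat\ft]\le C/P_0$.
Any $\fa$ with $\cE[\fa]=1$ can be written as $\hat\ft\cos\vartheta+\fb\sin\vartheta$, with $\lambda(\fb)=0$ and $\cE[\fb]=1$. Hence
\begin{equation}
\Gamma\cos^2\vartheta\le\hat\cN[\fa]\le\Gamma\cos^2\vartheta+\frac C{P_0}+C\sin^2\vartheta\,.
\label{squeeze}
\end{equation}
As $\Gamma\asymp P_0$, the maximum of $\hat\cN[\fa]$, which is $1/q_0^2$, lies between $\Gamma$ and $\Gamma+C/P_0$.
Inserting Eq.~\eqref{numbers} in Eq.~\eqref{Gamma}, we arrive at
\begin{equation}
\frac1{q_0^2}=\frac{2P_0+\frac{11}6-\frac{\pi^2}{18}}{4+2/P_0}+O(P_0^{-1})
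=\frac{P_0}2+\frac{15-\pi^2}{72}+O(P_0^{-1})\,.
\label{result}
\end{equation}
This completes the proof of Eq.~\eqref{main}.

Equation~\eqref{squeeze} also shows that the maximizer has $\sin^2\vartheta=O(P_0^{-2})$, and hence $\cR=O(1/P_0)$.
The wave function of the light state, represented in $\cH$, is therefore proportional to $\psi$ up to a relative error
\begin{equation}
\|\fa^\perp\|/\|\fa\|=O(1/P_0)\,.
\end{equation}

The same proof applies if Eq.~\eqref{bc} is replaced by $\fa(\rho_1)=\fa(\rho_2)=0$, which is a regulated version of the
conditions in~\cite{ENP}. One sets $\zeta_1=\nu=0$ and $\hat\cN=\|\cdot\|^2$, and $I_2$ drops out.
There is again exactly one light state, with
\begin{equation}
\frac1{q_0^2}\Big|_{\rm Dirichlet}=\frac{I_1}{2\Delta}+O(P_0^{-1})=\frac{P_0}8+\frac{3-2\pi^2}{144}+O(P_0^{-1})\,.
\label{dirichlet}
\end{equation}

\subsection{Nature of the light state}

The leading term of Eq.~\eqref{result} is the line drawn through the numerical data in Fig.~2 of~\cite{EP2}.
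The next term is only about $0.071$, which helps to explain why that line describes the data well.

Equation~\eqref{dirichlet} sharpens the comparison made in~\cite{EP2} between the two kinds of boundary conditions.
They give the same scaling with $P_0$, but the ratio of the squared masses tends to four.
If the IR values of the fields were left free, $\psi$ would be an exactly massless state.
The mass is the gradient energy needed to connect $\psi$ to the IR condition, across a walking region of length $P_0/2$.
Under Eq.~\eqref{bc} this cost is shared between $\eta$ and $\sigma$, whereas under Dirichlet conditions $\eta$ carries all of it.

The zero mode has a simple geometric meaning. Consider the string-frame metric of the S-dual background,
$e^{-\phi/2}ds^2_{10}$, with $ds_{10}^2$ the Einstein-frame metric.
Along the radial direction and the three-sphere, with left-invariant forms $\tilde\omega_i$, it is
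$y(d\rho^2+\tilde\omega_3^2/4)+(Pc-Q)(\tilde\omega_1^2+\tilde\omega_2^2)/4$~\cite{HNP}.
In the limit~\eqref{core}, and with $\ell^2=\bar\mu$, it becomes
\begin{equation}
{\rm arcoth}(\ell^2)\left[\frac{d\ell^2}{1-\ell^{-4}}
+\frac{\ell^2}4\Big(\tilde\omega_1^2+\tilde\omega_2^2+(1-\ell^{-4})\,\tilde\omega_3^2\Big)\right].
\end{equation}
Locally this is the Eguchi-Hanson metric, multiplied by a harmonic function with its source on the bolt.
(Five-branes transverse to this space were studied in~\cite{CLP}.)
The walking region is the neighbourhood $\ell\to1$ of the bolt.
A shift of $\rho_*$ changes the size of the bolt, so the light state is the blow-up mode.

Appendix~\ref{app:bg} shows that $n_*\to1-\bar y$ at fixed $t$, together with its derivative. In this limit
\begin{equation}
\psi\to-\frac{F}{2f}=-\frac13\,(z-\ev_\sigma)\,.
\end{equation}
The vector $z$ is the fluctuation produced by a rigid rescaling of the Minkowski metric.
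In $\psi$ it is accompanied by a shift of $\sigma$, which cancels the rescaling in the S-dual string frame.
Correspondingly, the limiting equations depend on $\rho_*$ only through $t$, and moving the bolt does not change their spectrum.
A dilaton of the kind sought in technicolor would rescale all the heavy masses.
We take this as evidence that the state is a pseudo-modulus without the universal couplings of a dilaton.
This last statement is an interpretation: we have not computed the couplings.

\section{Conclusions}

We have determined the light part of the scalar spectrum of the walking wrapped-D5 backgrounds with linear-dilaton asymptotics,
within the six-scalar truncation. There are no tachyons. At large $P_0$ one state is light, and all the others stay above
a fixed gap. The mass of the light state is given by Eq.~\eqref{result}, which proves the numerical law of~\cite{EP2}
and supplies its first correction. Its wave function approaches the zero mode associated with $P_0$.

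The comparison with Eq.~\eqref{dirichlet} shows that the coefficient of the mass depends on the treatment of the end of space,
where these backgrounds are singular. A resolution of the singularity would have to decide which condition is physical.
We have not computed the constant in the gap, and we have not proved that the excited states approach the threshold $q^2=1$,
as the numerical results of~\cite{ENP,EP2} indicate.
It would also be useful to know whether an identity like Eq.~\eqref{key} exists for the backgrounds of~\cite{Elander,EP17}.

\appendix

\section{The background and its zero mode}
\label{app:bg}

\subsection{Existence and uniqueness}

The explicit form of $Q$ gives $0<B<1$ and $\int_0^\infty(1-B)\,d\rho=1/2$. In particular $2\rho-Q$ increases from $0$ to $1$.

Since $\partial F^\eta/\partial P=k>0$, the difference of two solutions of the master equation has positive second derivative
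wherever it is positive and stationary. It therefore has no positive interior maximum.
This proves that the class 1 solution with given $P_0$ is unique.
Comparing it with the solution $2\rho$ shows also that $P>2\rho$ and $y<1$.

For existence we use the first-order form of the master equation given in~\cite{MM}. With $\Lambda=S^2D^2/y$, it reads
\begin{equation}
P'=\frac{2S^2(P^2-Q^2)}{\Lambda}\,,\qquad\Lambda'=8PS^2\,.
\label{MMform}
\end{equation}
A solution with $P(0)=P_0>0$ must have $\Lambda_0\equiv\Lambda(0)>0$, since otherwise $P'\sim1/\rho$.
For $\Lambda_0>0$ the system is regular at $\rho=0$, and the solution starts in the region $\{P>2\rho,\ y<1\}$.

It can leave this region through $y=1$ with $P>2\rho$, or through $P=2\rho$ with $y<1$. Both crossings are transversal.
It cannot reach the corner, which belongs to the solution $2\rho$.
The first exit occurs for small $\Lambda_0$: otherwise $y$ would be of order $\Lambda_0^{-1/3}$ at $\rho=\Lambda_0^{1/3}$.
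The second occurs for large $\Lambda_0$, when $P$ is almost constant up to and beyond $\rho=P_0/2$.
The two sets of values of $\Lambda_0$ are open, disjoint and non-empty, so for some $\Lambda_0$ the solution never leaves.

For this solution $P-2\rho$ decreases to a limit $p_\infty\ge0$.
Since $F^\eta$ decreases with $y$, we have $\liminf\eta'\ge4-4/(1+p_\infty)$.
This is compatible with $y<1$ only if $p_\infty=0$.

\subsection{Estimates at large $P_0$}

We have $\mu^2=\Lambda/\Lambda_0$, and so
\begin{equation}
\mu^2-1=\frac{\int_0^\rho PS^2}{\int_0^{\rho_*}PS^2}\,,\qquad y=\frac{S^2uv}{\Lambda_0\mu^2}\,,\qquad
\Lambda_0=8\int_0^{\rho_*}PS^2\,.
\label{muy}
\end{equation}
Because $P$ increases and $(S^2)'\ge4S^2$, the logarithmic derivative of $\mu^2-1$ is at least $4$.
Hence $\mu^2\le1+e^{4t}$ for $t\le0$, and $\mu(\varrho)\ge\mu(\rho)e^{2(\varrho-\rho)}/\sqrt2$ for $\varrho\ge\rho\ge\rho_*$.

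Equations~\eqref{flow} and~\eqref{mu} give $(u/\mu)'=-2(B+uy/v)/\mu$. Since $u$ is bounded,
\begin{equation}
u=2\mu\int_\rho^\infty\frac{d\varrho}{\mu}\Big(B+\frac{uy}v\Big)\,.
\label{uint}
\end{equation}
The bracket lies between $B$ and $2$. This implies $\sqrt2\,(t_--\frac12)\le u\le C(1+t_-)$, and at $\rho=0$ it gives $\rho_*\asymp P_0$.
For $\rho\ge1$ we also have $u>2\rho-Q>0.9$. Thus $u\asymp1+t_-$, and $u>0.9$ everywhere.

It follows that $P\asymp P_0$ for $t\le0$, and $\Lambda_0\asymp P_0e^{4\rho_*}$.
Equation~\eqref{muy} then gives the estimate of $y$ for $t\le0$, and with it $\int_0^{\rho_*}y\le C$.
So $P(\rho_*)=P_0+O(1)$, and $u(\rho_*)=O(1)$ implies $\rho_*=P_0/2+O(1)$.

Let $\rho_a=\rho_*/2$. For $\rho\le\rho_a$, the quantities $u,v,P,D$ are all $\asymp P_0$, while $y$ and $\mu-1$ are exponentially small.
For $\rho\ge\rho_a$ we have $P\le C\rho$. In both ranges $|F|\le Cc$, while $f\ge c-1/(2u)\ge c/C$. This proves $|F|\le Cf$.

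For $\rho\ge\rho_a$, the bound $0<P'<2$ gives $\int_0^\rho PS^2=e^{4\rho}(P+O(1))/16$. Hence
\begin{equation}
\mu^2=1+\frac P{P_0}\,e^{4t}\big(1+O(P_0^{-1})\big)\,.
\end{equation}
This completes the proof of Eq.~\eqref{size}.
We insert it in Eqs.~\eqref{uint} and~\eqref{muy}, and use $2\int_t^\infty\bar\mu^{-1}={\rm arcoth}\,\bar\mu$.
With $\varepsilon=(1+|t|)/P_0$, we find for $\rho\ge\rho_a$
\begin{equation}
\mu^2=\bar\mu^2+O(\varepsilon e^{4t})\,,\qquad u=\bar u\,(1+O(\varepsilon))\,,\qquad y=\bar y\,(1+O(\varepsilon))\,.
\label{corerate}
\end{equation}

\subsection{The zero mode}

As a first-order system for $n$ and $\mu n'/(2y)$, the equation $\cM n=0$ is regular at $\rho=0$.
Since $k>0$, it obeys the maximum principle.
The solutions with $n(0)=1$ and $n(\rho_2)=0$ are decreasing functions, and they increase with $\rho_2$ to a positive limit $n_*$.
For $t\ge0$, where $B$ is close to $1$ and $u/v$ is small,
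\begin{equation}
\mu^{3/2}\cM\mu^{-3/2}=\frac{3y}2\Big(\frac1u+\frac1v\Big)^2+\frac{y-5B}{u^2}+\frac{y+5B}{v^2}<0\,.
\end{equation}
The maximum principle then gives the last inequality of Eq.~\eqref{nstar}.

The quantity $\mu n_*'/(2y)$ is negative and increasing.
It tends to zero, since otherwise $n_*$ would decay no faster than $1/\mu$. Using $k\le C/u^2$,
\begin{equation}
-\frac{\mu n_*'}{2y}=\int_\rho^\infty d\varrho\,\mu kn_*\le C\mu n_*\,.
\end{equation}
This proves the rest of Eq.~\eqref{nstar}, and shows that $1-n_*\le C\int_0^\rho y$.

Differentiating the master equation gives $\cM y=\frac12\partial_\rho F^\eta$, where the derivative is at fixed $P$ and $y$.
Together with $\cM1=-k$, this yields
\begin{equation}
\cM(1-y)=\frac{4(1-y)}{v^2}+O(\rho e^{-4\rho})\qquad(\rho\ge\rho_a)\,.
\end{equation}
The Wronskian of $n_*$ and $1-y$ vanishes at infinity, and so
\begin{equation}
Z\equiv\frac\mu{2y}\big[(1-y)n_*'+y'n_*\big]=\int_\rho^\infty d\varrho\,\mu n_*\,\cM(1-y)
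=O\big(P_0^{-2}(1+t_-)\,\mu n_*\big)\,.
\label{Z}
\end{equation}
We integrate $\big((1-y)/n_*\big)'=-2yZ/(\mu n_*^2)$ from $\rho_a$, where $1-y$ and $n_*$ are exponentially close to $1$.
With Eq.~\eqref{nstar} we obtain, uniformly in $\rho$,
\begin{equation}
n_*=1-y+O(P_0^{-2})\,.
\label{napprox}
\end{equation}
Equation~\eqref{Z} also gives the convergence of $n_*'$ at fixed $t$ used in Section~\ref{sec:walk}.

To compute $\Delta$ we evaluate Eq.~\eqref{Z} at $\rho_a$.
Up to exponentially small terms, its left-hand side is $n_*'/(2y)+2-1/u+1/v$.
The function $\mu n_*(1-y)$ differs from the step function of the region $t\le0$ by a function of bounded $L^1$ norm,
and the same is true of $v'/2$ within that region. The right-hand side is therefore
\begin{equation}
\int_{\rho_a}^{\rho_*}\frac{4\,d\rho}{v^2}+O(P_0^{-2})=\frac2{v(\rho_a)}-\frac2{v(\rho_*)}+O(P_0^{-2})\,.
\end{equation}
Since $v(\rho_*)=2P_0+O(1)$, at $\rho_a$ we have
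\begin{equation}
\frac{n_*'}{2y}-\frac1u-\frac1v=-2-\frac1{P_0}+O(P_0^{-2})\,.
\end{equation}
The left-hand side is constant on $[0,\rho_a]$ up to exponentially small terms, because $k=(1/u+1/v)'+O(y)$.
At $\rho=0$ it equals $\psi^\eta(0)$. This is the value of $\Delta$ in Eq.~\eqref{numbers}.

Equation~\eqref{uint} at $\rho=0$ reads $P_0/2=I_2-1/2+O(1/P_0)$, which is the value of $I_2$.

In $I_1-I_2$ we can replace $\mu$ and $n_*$ by $\bar\mu$ and $1-\bar y$, with a total error $O(1/P_0)$.
Indeed, by Eqs.~\eqref{nstar}, \eqref{corerate} and~\eqref{napprox}, the error in the integrand is
$O(\varepsilon e^{-|t|})$ for $t\ge0$, and $O(P_0^{-2}+\varepsilon e^{-|t|})$ for $\rho_a\le\rho\le\rho_*$.
It is exponentially small for $\rho\le\rho_a$.
With $m=\bar\mu$, $L={\rm arcoth}\,m$ and $dt=m\,dm/(2(m^2-1))$, we get
\begin{equation}
I_1-I_2=\frac12\int_1^\infty dm\,\big[1-2mL+(m^2-1)L^2\big]+O(P_0^{-1})\,.
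\end{equation}
The integrand equals
\begin{equation}
\frac13\frac d{dm}\Big[m-2(m^2-1)L+m(m^2-1)L^2\Big]-\frac23L^2\,.
\end{equation}
The square bracket is $1$ at $m=1$ and vanishes at infinity, and
$\int_1^\infty L^2dm=\int_0^\infty L^2dL/\sinh^2L=\pi^2/6$.
Hence $I_1-I_2=-1/6-\pi^2/18+O(1/P_0)$, which completes the proof of Eq.~\eqref{numbers}.

\section{The uniform gap}
\label{app:gap}

We prove Eq.~\eqref{gap}. Take $\fa\in\cH$ with $\cE[\fa]=1$, and write $\|j\|_\mu^2=\int d\rho\,\mu j^2$.
We first show that $\fa$ lies within a bounded distance of the decoupled channel, and then treat that channel.

Let $d=|\varrho-\rho|$. By Eq.~\eqref{size}, each of $u,v,P,D$ changes by at most a factor $C(1+d)$ between $\rho$ and $\varrho$.
For $\varrho\ge\rho$ we also have $y(\rho)\mu(\rho)/\mu(\varrho)\le Ce^{-2d}$.
Young's inequality for convolutions then gives the Hardy inequalities
\begin{equation}
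\int d\rho\,\frac{\mu y}{w^2}\Big(\int_\rho^\infty j\Big)^2\le C\,\|j/w\|_\mu^2\,,\qquad w=1,\ u,\ v\,.
\label{hardy}
\end{equation}
In particular, $\|\fa^\sigma\ev_\sigma\|\le C$.

Define $\xi$ by $\xi'=\fa^i\partial_if/f$ and $\xi(\rho_2)=0$, and set $\delta X^i=\fa^i+\xi F^i$ and $\kappa=2f\xi$.
Then Eq.~\eqref{gauge} holds. These functions vanish for $\rho\ge\rho_2$, and $\delta X(\rho_1)=\xi_1F(\rho_1)$ for some number $\xi_1$.

Let $E^Q=(E^v-E^u)/2$. On the background $Qc+B=2\rho$, and the linearized flow gives
\begin{gather}
\delta u'=2y\,\delta\eta-2\delta B+E^u\,,\qquad \delta v'=2y\,\delta\eta+2\delta B+E^v\,,\label{Luv}\\
c\,\delta b=s\,\delta Q+2\rho\,\delta\tau-\delta\omega\,,\qquad \delta B=-s\,(Q\,\delta\tau+\delta b)\,,\label{Lb}\\
\delta\omega'=\frac{4\rho Q}{P^2}\,\delta\omega+sE^Q+2\rho E^\tau-cE^b\,,\label{Lom}\\
(S\,\delta\tau)'=S\Big(E^\tau+\frac{2Q}{P^2}\,\delta\omega\Big)\,,\label{Ltau}\\
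\Big(\frac{\delta Q}c\Big)'=\frac{E^Q}c+\frac{2s}{c^2}\big[\delta\omega-(Qc+2\rho)\,\delta\tau\big]\,.\label{LQ}
\end{gather}
The combinations $\tilde\tau=\delta\tau+2s\xi_1$ and $\tilde Q=\delta Q-2B\xi_1$ obey the same last two equations,
and they vanish at $\rho_1$.

We begin with $\delta\omega$. For $\rho\le\rho_a$ we have $D\asymp P$, so $\delta\omega/D$ is controlled directly by $\cE$.
For $\rho\ge\rho_a$, the coefficient $4\rho Q/P^2$ is at least $1/C$, and the source in Eq.~\eqref{Lom} is at most $CD|E|$.
We integrate from $\rho_2$ and use that $\mu$ increases.
In $L^2(\mu\,d\rho)$, the kernel that maps $|E|$ to $\delta\omega/D$ is then bounded by $C(1+d)e^{-d/C}$.
By Young's inequality,
\begin{equation}
\|\delta\omega/D\|_\mu\le C\,.
\label{bom}
\end{equation}

Next we integrate Eq.~\eqref{Ltau} from $\rho_1$. Multiplied by $P/D$, the bracket is at most $C(|E|+|\delta\omega|/D)$.
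For $\varrho\le\rho$ we have $S(\varrho)/S(\rho)\le e^{-2d}$ and $\mu(\rho)/\mu(\varrho)\le C(1+d)e^{2d}$.
The kernel is thus bounded by $C(1+d)^3e^{-d}$, and
\begin{equation}
\|P\tilde\tau/D\|_\mu\le C\,.
\label{btau}
\end{equation}

For the remaining couplings, crude bounds are enough.
We have $\int|E^Q|\le C(\int v^2/\mu)^{1/2}\le CP_0^{3/2}$, and $s/c\le2e^{-2\rho}$.
Equation~\eqref{LQ} therefore gives $|\tilde Q|\le CP_0^{3/2}c$. At $\rho_2$ we know that $\tilde Q=-2B\xi_1$, and hence
\begin{equation}
|\xi_1|\le CP_0^{3/2}\,,\qquad|\delta Q|\le CP_0^{3/2}c\,.
\label{bxi}
\end{equation}
Let $\varsigma=1/\sinh(3\rho/2)$, so that $s\le C\varsigma$.
Equations~\eqref{Lb} and~\eqref{bom}--\eqref{bxi}, with the Cauchy-Schwarz inequality, give
\begin{equation}
\int_\rho^\infty d\varrho\,\big(|\delta B|+s|\delta\tau|\big)\le CP_0^{3/2}\varsigma(\rho)\,.
\label{crude}
\end{equation}
By Eq.~\eqref{size}, $\int d\rho\,\mu y\,\varsigma^2P^2/D^2$ is exponentially small.
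Terms bounded by $CP_0^{3/2}\varsigma$ are thus negligible in the norm $\|\cdot\|$.
Using Eq.~\eqref{Lb} and $2\rho<P$, we conclude that $\|\delta\tau\,\ev_\tau+\delta b\,\ev_b\|\le C$.

Now define $n=-\int_\rho^\infty2y\,\delta\eta$. Equations~\eqref{Luv} and~\eqref{gauge} give
\begin{gather}
\delta u-n=-\int_\rho^\infty(E^u-2\delta B)\,,\qquad\delta v-n=-\int_\rho^\infty(E^v+2\delta B)\,,\nonumber\\
\kappa-\frac{Pn}{D^2}=\frac{\delta u-n}{2u}+\frac{\delta v-n}{2v}
+\int_\rho^\infty\Big(\frac{E^u}{2u}+\frac{E^v}{2v}-2s\,\delta\tau\Big)\,.
\end{gather}
The terms containing $E$ are controlled by Eq.~\eqref{hardy}, and the others by Eq.~\eqref{crude}.
Since $|F|\le Cf$, we have bounded every part of $\fa-\Psi[n]$:
\begin{equation}
\|\fa-\Psi[n]\|\le C\,.
\label{close}
\end{equation}

It remains to treat the decoupled channel. Write $n=\alpha n_*+\tilde n$, with $\alpha$ chosen so that $\tilde n(\rho_1)=0$.
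Equation~\eqref{key} gives
\begin{equation}
\langle\Psi[\tilde n],\psi\rangle=0\,,\qquad
16\langle\Psi[\tilde n],\fa\rangle=-\int d\rho\,\mu\,\tilde n\,E^\eta[\fa]\,,\qquad
16\|\Psi[\tilde n]\|^2=\int d\rho\,\mu\Big(\frac{\tilde n'^2}{2y}+k\tilde n^2\Big)\,.
\end{equation}
For $t\ge0$ we have $k\ge1/C$.
For $t\le0$ we use $\tilde n^2\le\big(\int_0^\rho2y\big)\big(\int\tilde n'^2/2y\big)$, together with
$\int_0^{\rho_*}d\rho\int_0^\rho y\le C$. Hence $\|\tilde n\|_\mu\le C\|\Psi[\tilde n]\|$, and
\begin{equation}
\|\Psi[\tilde n]\|^2=\langle\Psi[\tilde n],\fa\rangle-\langle\Psi[\tilde n],\fa-\Psi[n]\rangle\le C\|\Psi[\tilde n]\|\,.
\end{equation}
Combined with Eq.~\eqref{close}, this gives $\|\fa^\perp\|\le\|\fa-\alpha\psi\|\le C$, which is Eq.~\eqref{gap}.

\end{document}
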